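\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}
\newcommand{\td}{\tilde d}

\title{\bf Tight Bounds for Clustering with Rankings and Distance Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $n$ agents in an unknown metric space ranks all agents by distance. We want to choose $k$ centers of low cost while asking for few exact distances. For $k$-median and every sufficiently large constant distortion, we show that $\Theta\big(k\log\frac nk/\log\log\frac nk\big)$ queries are necessary and sufficient. The best previous upper bound was $O(k^2\log^3 n)$. We obtain the tight tradeoff for all larger distortions and all $(k,z)$-clustering objectives. For $k$-median with constant distortion close to $1$, the answer is different: it is $\Theta(k\log\frac nk)$.

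If no queries are allowed, $\Theta\big(2^k\log\frac{n}{2^k}\big)$ centers are necessary and sufficient to come within a large constant factor of the best $k$ centers. This refutes a conjecture of Burkhardt et al. All our algorithms are deterministic, and all our lower bounds hold for randomized algorithms.
\end{abstract}

\section{Introduction}

Suppose that a population must choose $k$ of its members as representatives, and that each member pays her distance to the closest one. People can usually say which of two candidates is closer to them, but find it much harder to give a number. An algorithm for this task should therefore work mostly from rankings. Its \emph{distortion} is the worst-case ratio of its cost to the optimal cost.

For $k\ge2$, rankings alone do not give constant distortion for $k$-median. Burkhardt, Caragiannis, Fehrs, Russo, Schwiegelshohn and Shyam~\cite{B} studied two remedies. The first is to query a few distances. They gave a randomized algorithm with $O(k^4\log^5n)$ queries, which Pulyassary and Swamy~\cite{PS} improved to $O(k^2\log^3n)$. The lower bounds stated in~\cite{B} are $\Omega(k+\log\log n)$ and, for fixed $k$, $\Omega(k2^{\log^*n})$.

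\begin{question}
How many distance queries does distortion $D$ require?
\end{question}

The second remedy is to open extra centers while still competing with the best $k$. Here~\cite{B} shows that $O(\log n)^{k-1+o(1)}$ centers suffice and that $\Omega(2^k\log n)$ are needed for large $n$. It conjectures a lower bound of $(\log n)^k$.

\begin{question}
How many centers does distortion $D$ require when only rankings are available?
\end{question}

\subsection{Our Results}

We answer both questions up to constant factors once $D$ exceeds an absolute constant $D_0$, which we do not optimize. In $(k,z)$-clustering, the cost is the $\ell_z$ norm of the agents' distances to their centers, so $z=1$ is $k$-median. All hidden constants in this paper are absolute. Every upper bound is deterministic, and every lower bound allows randomization.

\begin{thm}\label{main}
For all $3\le k<n$, $z\ge1$ and $D\ge D_0$, the number of queries needed for distortion $D$ in $(k,z)$-clustering, with at most $k$ centers, is
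\[
\Theta\left(k+\frac{k\log(n/k)}{z\log D+\log\log(4n/k)}\right).
\]
\end{thm}

One might hope that this formula holds for every constant $D>1$. It does not, and for $k$-median we also find the correct bound near $1$.

\begin{thm}\label{near}
Let $3\le k<n$. For $0<\eps\le1$, distortion $1+\eps$ for $k$-median can be achieved with $O\big(\eps^{-6}k\log\frac{2n}{\eps k}\big)$ queries. Distortion $1.05$ requires $\Omega\big(k\log\frac{2n}k\big)$ queries.
\end{thm}

The next theorem refutes the conjecture above: the power of $\log n$ does not grow with $k$.

\begin{thm}\label{zero}
For all $k\ge2$, $n\ge2^k$, $z\ge1$ and $D\ge D_0$, the number of centers needed for distortion $D$ in $(k,z)$-clustering without queries is
\[
\Theta\left(2^k+\frac{2^k\log(n/2^k)}{z\log D}\right).
\]
\end{thm}

One of our tools is that a single query per agent determines \emph{every} distance within a factor of $8$ (Theorem~\ref{recon}). For comparison, the per-agent bounds of~\cite{PS} for $k$-median are $O(\log k\log n)$ and $\tilde O(k)$. We also settle two other problems posed in~\cite{B}. Ordered clustering, and in fact clustering under any monotone symmetric norm, admits constant distortion with $O(k\log\frac{2n}k)$ queries (Corollary~\ref{norms}). For $k$-center, distortion below $4$ is possible with $O(k)$ queries (Theorem~\ref{center}).

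The main idea is to build, for each cluster size $W$, a set of representatives that each stand for $W$ agents. This needs no queries. A farthest-first traversal of the representatives can be misled only when about $W$ agents are expensive in the optimal solution. We run such traversals for several values of $W$ under one shared budget.

\subsection{Related Work}

\paragraph{Distortion with queries.}
We use the two ordinal versions of Gonzalez's farthest-first traversal~\cite{G} given in~\cite{B}, and we build on the tree instances of that paper. For the sum of the $\ell$ largest distances, \cite{PS} uses $O(k^2\log\ell\log^2n)$ queries. Gadekar et al.~\cite{GGTT} study fair $k$-center in the same model. Ghassemi et al.~\cite{GSS} study spanning trees with weaker comparison queries. For non-metric welfare maximization, Amanatidis, Filos-Ratsikas and Voudouris~\cite{AFV} determine the number of queries per agent. Their potential function for undecided threshold comparisons is related to Lemma~\ref{threshold}, and their hidden block among geometrically growing blocks is related to Theorem~\ref{lbmain}.

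\paragraph{Clustering.}
Serving each point within a multiple of its neighborhood radius is the fairness notion of Jung, Kannan and Lutz~\cite{JKL}; see~\cite{KKK,KP} for related guarantees from rankings. Weighing radius against mass follows Mettu and Plaxton~\cite{MP}. Reclustering a bicriteria solution is standard~\cite{GMMO}, as is reading nets off a traversal~\cite{HM}.

\section{Preliminaries}

Let $(X,d)$ be a metric space with $n>k$ points, and put $N=n/k$. Distinct points may have distance zero. Logarithms are in base $2$ unless a base is shown. Each $x\in X$ gives a strict ranking of $X$ in nondecreasing order of distance from $x$. We may assume that $x$ ranks itself first. A \emph{query to $x$} reveals $d(x,y)$ for a chosen $y$.

For $C\subseteq X$, let $\tp_C(x)$ be the point of $C$ that $x$ ranks highest. The \emph{cell} of $c\in C$ is $\{x:\tp_C(x)=c\}$. The cost of $C$ is
\[
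\phi(C)=\Big(\sum_{x\in X}d(x,C)^z\Big)^{1/z}.
\]
Where indicated, we replace the $\ell_z$ norm by another monotone symmetric norm. We write $C^*$ for an optimal set of exactly $k$ centers and $\OPT=\phi(C^*)$. An algorithm has distortion $D$ if, on every input, its output costs at most $D\cdot\OPT$ with probability at least $2/3$. Budgets on queries and centers hold in every run.

A metric is \emph{compatible} if it agrees with the rankings and all answers received so far. Let $\hd(x,y)$ be the supremum of $d'(x,y)$ over compatible $d'$. This is the value of a linear program. The function $\hd$ satisfies the triangle inequality, is at least $d$, and can only decrease with further queries. A deterministic algorithm runs identically on all compatible metrics, so its guarantees hold for all of them.

We count queries rather than time. Our algorithms take polynomial time apart from solving clustering instances with known distances. Solving these within a factor $\gamma$ multiplies the distortion by at most $\gamma$. A constant $\gamma$ is achievable in polynomial time for every monotone symmetric norm~\cite{CS}.

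\section{Algorithms for $k$-Center and Metric Reconstruction}

\subsection{Farthest-First Traversal}

The following procedure is essentially that of~\cite[Section 3.2]{B}. We give a proof because we need its exact properties.

\begin{lemma}\label{trav}
Any nonempty $S\subseteq X$ can be listed as $p_1,p_2,\dots$ so that, with $C_i=\{p_1,\dots,p_i\}$, the values $\lambda_{i+1}=d(p_{i+1},C_i)$ are known and
\[
d(x,C_i)\le2\lambda_{i+1}\qquad\text{for all }x\in S.
\]
Finding the list and its values up to $p_{i+1}$ takes fewer than $2i$ queries. No point is queried twice, and $p_1$ is never queried.
\end{lemma}

\begin{proof}
Start with $C=\{p_1\}$ for an arbitrary $p_1$. All cells are taken within $S$. We keep a set of \emph{pending} points outside $C$. Each pending $p$ has a key $\kappa(p)$ and an owner in $C$, and owners are distinct. We maintain three invariants:
\begin{enumerate}
\item[(i)] $\kappa(p)=d(p,C)$;
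\item[(ii)] $d(p,p')\ge\min\{\kappa(p),\kappa(p')\}$ for distinct pending $p,p'$;
\item[(iii)] every point in the cell of $p$'s owner is within $\kappa(p)$ of $C$.
\end{enumerate}
To find the next point, process in turn each $c\in C$ that owns nothing and whose cell is not $\{c\}$. Let $x$ be the point of the cell that $c$ ranks lowest. If some pending $p$, possibly $x$ itself, ranks $x$ above all of $C$, skip $c$. In this case the whole cell is within $d(x,C)\le d(x,p)+\kappa(p)\le2\kappa(p)$ of $C$. Otherwise, query $x$ for $\kappa(x)=d(x,c)$ and make $x$ pending with owner $c$. Then $d(p,x)\ge\kappa(p)$ for every older pending $p$, so the invariants hold.

After this pass, all points are within twice the largest key of $C$. Move a pending point of largest key into $C$, releasing its owner. Invariant (i) survives by (ii), and (iii) survives because cells only shrink. When $|C|=i$, the queried points are $i-1$ points of $C$ and at most $i$ pending points.
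\end{proof}

Combining this with the threshold method of Hochbaum and Shmoys~\cite{HS} gives the following.

\begin{thm}\label{center}
For $0<\eps\le1$, distortion $2+\eps$ for $k$-center is achievable with $O(k\log(2/\eps))$ queries.
\end{thm}

\begin{proof}
Apply Lemma~\ref{trav} to $X$ and let $\lambda=\min_{2\le i\le k+1}\lambda_i$. Two of the first $k+1$ points share an optimal center, so $\lambda\le2\OPT$. Also, $C_k$ costs at most $2\lambda$.

To test a value $\tau$, start with one unfinished center. Repeatedly query the distance from an unfinished center to the farthest point in its current cell. If it is at most $\tau$, declare the center finished. Otherwise add that point as an unfinished center. Within $2k$ queries, we obtain either a solution of cost at most $\tau$, or $k+1$ points that prove $\tau<2\OPT$. Bisect $[\lambda,2\lambda]$ for $\lceil\log(2/\eps)\rceil$ rounds.
\end{proof}

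\subsection{Recovering All Distances with Linearly Many Queries}\label{sec:recon}

\begin{thm}\label{recon}
Let $S\subseteq X$ be nonempty.
\begin{enumerate}
\item[(a)] With $|S|-1$ queries, at most one per point, we can compute a metric $\td$ on $S$ with $d\le\td\le8d$.
\item[(b)] For $0<\eta\le1/100$, a further $O(|S|\eta^{-1}\log\eta^{-1})$ queries ensure that $\hd\le(1+O(\eta))d$ on $S$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (a)]
List all of $S$ by Lemma~\ref{trav}. Fix $x\ne y$ and let $R=d(x,y)$. Let $B_x$ consist of the points of $S$ that $x$ ranks weakly above $y$, and define $B_y$ symmetrically. Let $p_a$ be the first listed point of $B_x\cup B_y$. By symmetry, assume that $p_a$ ranks $x$ above $y$. Then $p_a\ne y$, $d(p_a,x)\le R$ and $d(p_a,y)\ge R/2$.

Let $p_b$ be the first listed point of $B_y\setminus\{p_a\}$, so $b>a$. Every point of $C_{b-1}\setminus\{p_a\}$ is at distance at least $R$ from $y$. We have
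\[
d(y,C_{b-1})\le2\lambda_b\le2d(p_a,p_b).
\]
If $p_a\notin B_y$, this gives $R\le2\lambda_b\le6R$. If $p_a\in B_y$, it gives $R\le4\lambda_b\le8R$. The rankings and the list determine $a$, $b$ and the case, so we know an estimate in $[R,8R]$. Let $\td$ be the shortest-path metric of these estimates.
\end{proof}

The rest of this section is needed only for Theorem~\ref{near}. Fix $\tau>0$ and $U,V\subseteq X$, and give the points of $V$ positive weights of total $m$. We \emph{mark} a pair $(u,v)\in U\times V$ only when all compatible metrics agree on whether its distance is at most $\tau$. Let $w_u$ be the total weight of those $v$ for which $(u,v)$ is unmarked.

\begin{lemma}\label{threshold}
(a) With $q\ge1$ queries we can ensure $\sum_uw_u\le18m|U|/q$.

(b) With $O(m\log(2+|U|/m))$ queries we can ensure $w_u<1$ for all $u$.
\end{lemma}

\begin{proof}
Let $U'\subseteq U$ be a nonempty set of points with $w_u>0$, and let $\Phi=\sum_{u\in U'}w_u$. We show that one query decreases $\Phi$ by at least
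\begin{equation}\label{drop}
\max\Big\{\frac1{18m}\sum_{u\in U'}w_u^2,\ \frac13\min_{u\in U'}w_u\Big\}.
\end{equation}
Order the unmarked partners of $u$ by $u$'s ranking. Call such a partner $v$ \emph{central for $u$} if the partners weakly above $v$ and those weakly below $v$ each weigh at least $w_u/3$. The other partners form a prefix and a suffix, each of weight less than $w_u/3$. So the central ones weigh at least $w_u/3$. By averaging, there is a $v$ for which the set $Z$ of points $u\in U'$ having $v$ central satisfies
\[
\sum_{u\in Z}w_u\ge\frac1{3m}\sum_{u\in U'}w_u^2.
\]
Let $u^*$ be a $w$-weighted median of $Z$ in $v$'s ranking, and query $d(u^*,v)$. If the answer is at most $\tau$, then $d(u,v')\le\tau$ whenever $v$ ranks $u$ weakly above $u^*$ and $u$ ranks $v'$ weakly above $v$. Otherwise $d(u,v')>\tau$ under the same conditions with ``below'' in place of ``above''. Mark these pairs. Points carrying at least half the weight of $Z$ each lose at least a third of their weight. This proves~\eqref{drop}.

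For (a), take $U'=\{u:w_u>0\}$. By Cauchy--Schwarz, each query decreases $\Phi$ by at least $\Phi^2/(18m|U|)$. So $1/\Phi$ increases by at least $1/(18m|U|)$, until $\Phi=0$.

For (b), we may assume $m\ge1$. Take $U'=\{u:w_u\ge1\}$. As in (a), $O(m)$ queries give $\Phi\le|U|$. Each query also multiplies $\Phi$ by at most $1-1/(18m)$, so $O(m\log(2+|U|/m))$ more give $\Phi\le m$. Finally, each query decreases $\Phi$ by at least $1/3$, so $O(m)$ more make $U'$ empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recon}(b)]
For $\tau>0$, let $S[\tau]=C_i$ for the least $i$ with $\lambda_{i+1}\le\eta\tau$, or $S[\tau]=S$ if there is no such $i$. These sets shrink as $\tau$ grows. Points of $S[\tau]$ are more than $\eta\tau$ apart, and
\begin{equation}\label{net}
\hd\big(x,\tp_{S[\tau]}(x)\big)\le2\eta\tau\qquad(x\in S).
\end{equation}
Call $b\in S[\tau]$ \emph{crowded at $\tau$} if it has a witness $b'\in S[\tau]\setminus\{b\}$ with $\td(b,b')\le\tau/\eta^2$.

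Put $\tau'=2\tau/\eta^3$. Points of $S[\tau']$ are more than $2\tau/\eta^2$ apart. Hence those that are crowded at $\tau$ have distinct witnesses, all outside $S[\tau']$. So at most $2|S[\tau]\setminus S[\tau']|$ points are crowded at $\tau$. Call the integer powers of $1+\eta$ \emph{grid values}. A fixed point lies in $S[\tau]\setminus S[\tau']$ for $O(\eta^{-1}\log\eta^{-1})$ grid values $\tau$. Thus
\begin{equation}\label{crowd}
\sum_{\text{grid }\tau}\#\{\text{points crowded at }\tau\}=O(|S|\eta^{-1}\log\eta^{-1}).
\end{equation}

For each grid value $\tau$ with crowded points, apply Lemma~\ref{threshold}(b) with $U=V$ equal to those points and unit weights. This marks all their pairs. Given $x,y\in S$, take any grid value $\tau\ge d(x,y)/(1-4\eta)$. The top choices of $x$ and $y$ in $S[\tau]$ are within $\tau$ of each other, so they are equal or both crowded. By~\eqref{net}, $\hd(x,y)\le(1+4\eta)\tau$. Taking the infimum over such $\tau$ finishes the proof.
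\end{proof}

\section{Algorithms for $(k,z)$-Clustering}

\subsection{Representatives}

For an integer $1\le W\le n$, let $H_W(x)$ be the $W$ points that $x$ ranks highest. Let $r_W(x)$ be the largest distance from $x$ to one of them. Note that $r_W(y)\le d(x,y)+r_W(x)$.

\begin{lemma}\label{rep}
From the rankings alone, we can compute $S_W\subseteq X$ such that
\begin{enumerate}
\item[(a)] $d(x,S_W)\le8r_W(x)$ for all $x\in X$;
\item[(b)] $\tp_{S_W}(v)=s$ whenever $s\in S_W$ and $v\in H_W(s)$.
\end{enumerate}
In particular, the sets $H_W(s)$ for $s\in S_W$ are disjoint, and $|S_W|\le n/W$.
\end{lemma}

\begin{proof}
Draw an arc $x\to y$ if some $v\in H_W(x)$ ranks $y$ above $x$. Such an arc has $d(x,y)\le2d(x,v)\le2r_W(x)$, and hence $r_W(y)\le3r_W(x)$.

Every digraph has an independent set that each vertex can reach in at most two steps (Chv\'atal and Lov\'asz~\cite{CL}). To find one, remove a vertex $x$ and all vertices with an arc to $x$, and recurse. Then add $x$ unless it has an arc to the set found. Let $S_W$ be this set. Independence gives (b), and a path of at most two arcs from $x$ has length at most $2r_W(x)+6r_W(x)$.
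\end{proof}

For $\rho\ge0$, let $f(\rho)=\#\{x:d(x,C^*)>\rho\}$. For $o\in C^*$, let $K_o$ be the set of points in the optimal cell of $o$ that are within $\rho$ of $o$. The next lemma says that each optimal cluster accounts for at most one of a set of well-separated representatives.

\begin{lemma}\label{pack}
If the points of $T\subseteq S_W$ are more than $20\rho$ apart, then
\[
W|T|\le f(\rho)+\sum_{o\in C^*}m_o,\qquad
m_o=\begin{cases}
|K_o|&\text{if }|K_o|<W,\\
W&\text{if }|K_o|\ge W\text{ and }d(o,T)\le10\rho,\\
0&\text{otherwise.}
\end{cases}
\]
In particular, $|T|\le k+f(\rho)/W$.
\end{lemma}

\begin{proof}
The union of the sets $H_W(t)$, $t\in T$, has $W|T|$ points. At most $f(\rho)$ of them lie in no $K_o$. We show that at most $m_o$ lie in $K_o$, and may assume $|K_o|\ge W$. Then $r_W(o)\le\rho$, so $d(o,S_W)\le8\rho$. If $v\in K_o\cap H_W(t)$, Lemma~\ref{rep}(b) gives $d(v,t)=d(v,S_W)\le9\rho$. Hence $d(o,t)\le10\rho$, which holds for at most one $t\in T$.
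\end{proof}

\subsection{Zero-Query Bicriteria Algorithm}

\begin{thm}\label{bic}
Let $\beta\ge2$ be an integer and $n\ge2^{k-1}$. Without queries, we can find a set $Y$ of at most $2^{k-1}\big(3+\log_\beta(n/2^{k-1})\big)$ centers such that $\phi(Y)\le49(2\beta+1)^{1/z}\OPT$ for all $z\ge1$ simultaneously.
\end{thm}

\begin{lemma}\label{tail}
For each $W\in\{1,\beta,\beta^2,\dots\}$ with $W\le n$, let $Z_W\subseteq S_W$ be nonempty and put $R_W=\max_{s\in S_W}d(s,Z_W)$. Suppose that whenever $R_W>0$, the set $Z_W$ contains $k$ points that are at least $R_W/2$ apart. Then $Y=\bigcup_WZ_W$ satisfies
\[
\#\{x:d(x,Y)>49\rho\}\le(2\beta+1)f(\rho)\qquad\text{for all }\rho\ge0.
\]
\end{lemma}

\begin{proof}
Let $M=\{o\in C^*:d(o,Y)>48\rho\}$. It suffices to show that $\sum_{o\in M}|K_o|\le2\beta f(\rho)$, and we may assume $M\neq\emptyset$.

Let $W$ be any power of $\beta$ with $1\le W\le\max_{o\in M}|K_o|$. Some $o\in M$ is within $8\rho$ of $S_W$, so $R_W>40\rho$. Apply Lemma~\ref{pack} to the $k$ separated points of $Z_W$. Since every $m_o$ is at most $W$,
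\begin{equation}\label{slack}
f(\rho)\ge\sum_{o\in M:\,|K_o|\ge W}W+\sum_{o\in M:\,|K_o|<W}(W-|K_o|).
\end{equation}
Now take the largest such $W$, so that $|K_o|<\beta W$ for all $o\in M$. If $|K_o|\ge W$ or $|K_o|<W/\beta$, then $|K_o|$ is at most $\beta$ times its term in~\eqref{slack}. These sets have total size at most $\beta f(\rho)$. The remaining sets have sizes in $[W/\beta,W)$ and exist only if $W>1$. Applying~\eqref{slack} at $W/\beta$ bounds their total size by $\beta f(\rho)$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bic}]
On each $S_W$, run the zero-query traversal of~\cite{B}. It starts with one center and, in each of $k-1$ rounds, adds the farthest point of every cell within $S_W$. Let $Z_W$ be the result. Each round adds a point of $S_W$ farthest from the current centers, and its distance from them is at least $R_W$. These $k-1$ points and the first center meet the hypothesis of Lemma~\ref{tail}. Integrating its conclusion against $z\rho^{z-1}$ gives the cost bound. Summing $|Z_W|\le\min\{2^{k-1},n/W\}$ gives the size bound.
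\end{proof}

Take $\beta=\lfloor D^{z/2}\rfloor$. For $D\ge147^2$, the distortion is at most $147\sqrt D\le D$. This proves the upper bound in Theorem~\ref{zero}.

\subsection{Algorithm with an Optimal Number of Queries}

\begin{thm}\label{upper}
For every integer $J\ge1$, at most $6kJ$ queries suffice to find at most $k$ centers with distortion
\[
O\Big(1+\big(N^{1/J}/J\big)^{1/z}\Big).
\]
\end{thm}

We first observe that extra centers can be removed at one query each.

\begin{lemma}\label{reduce}
Let the cost be given by any monotone symmetric norm. From a nonempty $Y\subseteq X$, fewer than $|Y|$ queries yield at most $k$ centers of cost at most $17\phi(Y)+16\OPT$.
\end{lemma}

\begin{proof}
Compute $\td$ on $Y$ by Theorem~\ref{recon}(a), and let $g=\tp_Y$. Choose $C\subseteq Y$ with $|C|\le k$ to minimize the norm of $(\td(g(x),C))_{x\in X}$. For $o=\tp_{C^*}(x)$,
\[
d(g(x),g(o))\le2d(g(x),o)\le2d(x,Y)+2d(x,C^*).
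\]
Comparing with $g(C^*)$ shows that the minimum is at most $16(\phi(Y)+\OPT)$. Finally, $d(x,C)\le d(x,Y)+\td(g(x),C)$.
\end{proof}

\paragraph{Algorithm.}
Let $\beta=\lceil N^{1/J}\rceil$, so $2\le\beta\le2N^{1/J}$. The \emph{scales} are the numbers $W=1,\beta,\beta^2,\dots$ smaller than $N$. There are at most $J$ of them.
\begin{enumerate}
\item For each scale, start the traversal of Lemma~\ref{trav} on $S_W$. Let $T_W$ be the points taken so far, initially just the first. If $T_W\ne S_W$, the traversal offers a next point, at a known distance $\lambda^W$ from $T_W$.
\item Take an offered point with the largest \emph{score} $W^{1/z}\lambda^W$ and add it to its set $T_W$. Repeat until $\sum_W|T_W|=2kJ$ or all traversals are exhausted.
\item Apply Lemma~\ref{reduce} to $Y=\bigcup_WT_W$.
\end{enumerate}
The traversals use at most $4kJ$ queries, and the last step uses at most $2kJ$.

\paragraph{Analysis.}
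Let $F=0$ if all traversals are exhausted. Otherwise, let $F$ be the smallest score taken in Step 2. When that score was taken, no offered score exceeded it. So Lemma~\ref{trav} gives
\begin{equation}\label{cover}
d(s,Y)\le2FW^{-1/z}\qquad\text{for every scale $W$ and every }s\in S_W.
\end{equation}

\begin{lemma}\label{score}
$F\le20\,(2/(kJ))^{1/z}\,\OPT$.
\end{lemma}

\begin{proof}
Assume $F>0$. The points of $T_W$ are at least $FW^{-1/z}$ apart. Apply Lemma~\ref{pack} with $\rho$ increasing to $FW^{-1/z}/20$, and sum over the scales:
\[
2kJ\le kJ+\sum_{x\in X}\ \sum_{W:\ d(x,C^*)\ge FW^{-1/z}/20}\frac1W.
\]
The inner sum is geometric with ratio at most $1/2$, and each term is at most $(20d(x,C^*)/F)^z$. Hence $kJ\le2(20\OPT/F)^z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $X_o$ be the optimal cell of $o\in C^*$, and let $n_o=|X_o|$. Let $\rho_o$ be the $\lceil n_o/2\rceil$-th smallest distance from $o$ to a point of $X_o$. At least half of $X_o$ is at distance $\rho_o$ or more from $o$, so $\sum_on_o\rho_o^z\le2\OPT^z$.

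Let $W_o$ be the largest scale that is at most $\lceil n_o/2\rceil$. Either $\beta W_o>n_o/2$ or $\beta W_o\ge N$. Therefore
\[
\sum_o\frac{n_o}{W_o}\le\sum_o\beta\Big(2+\frac{n_o}N\Big)=3\beta k.
\]
Since $r_{W_o}(o)\le\rho_o$, Lemma~\ref{rep} and~\eqref{cover} give, for $x\in X_o$,
\[
d(x,Y)\le d(x,o)+8\rho_o+2FW_o^{-1/z}.
\]
By Minkowski's inequality and Lemma~\ref{score},
\[
\phi(Y)\le17\OPT+2F(3\beta k)^{1/z}\le\big(17+40(6\beta/J)^{1/z}\big)\OPT.
\]
Lemma~\ref{reduce} completes the proof.
\end{proof}

It remains to choose $J$. For $\Delta\ge2$, put $t(\Delta)=\log N/(\log\Delta+\log\log4N)$.

\begin{lemma}\label{calc}
If $1\le L\le t(\Delta)$, then $(L\Delta)^L\le N$. If $J=\lceil5t(\Delta)\rceil$, then $(J\Delta)^J\ge N$.
\end{lemma}

\begin{proof}
Write $a=\log\Delta\ge1$ and $u=\log(2+\log N)$. The first claim follows from $\log L\le u$. For the second, it suffices that $a+\log J\ge(a+u)/5$. This is clear if $u\le4a$. Otherwise $u>4$ and $J\ge4(2^u-2)/u\ge2^{u/4}$.
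\end{proof}

With $J=\lceil5t(D^{z/2})\rceil$, Theorem~\ref{upper} gives distortion $O(\sqrt D)$. This is at most $D$ when $D_0$ is large enough, which proves the upper bound in Theorem~\ref{main}.

\begin{cor}\label{norms}
For every monotone symmetric norm, $O(k\log2N)$ queries give constant distortion with at most $k$ centers. The queries do not depend on the norm.
\end{cor}

\begin{proof}
Use Lemma~\ref{tail} with $\beta=2$, taking for $Z_W$ the first $\min\{k,|S_W|\}$ points of the traversal of $S_W$. Both $|Y|$ and the number of queries are $O(\sum_W\min\{k,n/W\})=O(k\log2N)$. Let $v$ and $v^*$ list the distances to $Y$ and to $C^*$ in nonincreasing order. Taking $\rho=v_i^*$ gives $v_{5(i-1)+1}\le49v_i^*$. So $v$ is a sum of five nonnegative vectors, each dominated by a permutation of $49v^*$. Thus $\phi(Y)\le245\OPT$, and Lemma~\ref{reduce} applies.
\end{proof}

\subsection{$(1+\eps)$-Distortion Algorithm for $k$-Median}\label{sec:eps}

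We now give the algorithm for Theorem~\ref{near}. It makes enough queries that some solution has cost at most $(1+\eps)\OPT$ even under $\hd$. Let $z=1$, and let $\eta\le1/100$ be a sufficiently small constant multiple of $\eps$.

\paragraph{Initialization.}
Theorem~\ref{upper} with $J=\lceil\log N\rceil$ gives $k$ centers $A_0$ of cost $O(\OPT)$. In each cell, order the points from farthest to nearest, and query their distances to the center at positions $1,2,4,\dots$. By concavity, this takes at most $k\log2N$ queries. Let $u'_x$ be the answer at the last queried position weakly before $x$, and let $\Gamma=\sum_xu'_x$. The answer at position $2^j$ is used at most $2^j$ times and is no larger than the distances at positions in $(2^{j-1},2^j]$. Hence $\phi(A_0)\le\Gamma\le2\phi(A_0)$.

If $\Gamma=0$, return $A_0$. Otherwise put
\[
A=A_0\cup\{x:u'_x>\Gamma/k\},\qquad a(x)=\tp_A(x),\qquad u_x=\Gamma/n+\min\{u'_x,\Gamma/k\}.
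\]
Then
\[
|A|\le2k,\qquad \hd(x,a(x))\le u_x,\qquad \frac\Gamma n\le u_x\le\frac{2\Gamma}k,\qquad\sum_xu_x\le2\Gamma=O(\OPT).
\]
Let $\mathcal T$ be the set of grid values in $[\eta^2\Gamma/n,\,2\Gamma/(\eta^2k)]$, and let
\[
V_\tau=\{x:\eta^2u_x\le\tau\le u_x/\eta^2\},\qquad\delta=\eta^4\Gamma/k.
\]
Every grid value with $V_\tau\ne\emptyset$ belongs to $\mathcal T$.

\paragraph{Algorithm.}
\begin{enumerate}
\item Apply both parts of Theorem~\ref{recon} to $A$. This also defines the sets $A[\tau]$ and their crowded points. Call $b\in A[\tau]$ \emph{active at $\tau$} if it is crowded at $\tau$, or if the points $x\in V_\tau$ with $\tp_{A[\tau]}(x)=b$ have $\sum u_x\ge\delta$.
\item For each $\tau\in\mathcal T$, apply Lemma~\ref{threshold}(a) with $U=A$, $V=V_\tau$, weights $u_x$, and $q=\lceil|A|/\eta^3\rceil$.
\item For each $\tau\in\mathcal T$, apply Lemma~\ref{threshold}(b) twice with $U=X$. First use $V=V_\tau$ with weights $u_x/\delta$. Then use the points active at $\tau$ with unit weights, which marks all their pairs.
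\item Return an optimal $k$-median solution for $\hd$.
\end{enumerate}
The analysis is in Appendix~\ref{app}.

\section{Lower Bounds}

Each construction below is a finite family of metrics sharing one ranking profile. When the metric is drawn at random, we may fix the algorithm's random bits so that it still succeeds with probability at least $2/3$. Zero distances are only a convenience. Adding a small constant to all distances between distinct points preserves the rankings, the information in each answer, and every strict inequality $\phi(C)>D\cdot\OPT$.

As in~\cite{B}, we use rooted trees whose leaves are nonempty \emph{bundles} of coincident points. Internal nodes have heights that do not increase away from the root. The distance between two bundles is the height of their lowest common ancestor. Ranking points by the depth of this ancestor is consistent with every such choice of heights.

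A \emph{chain} with integer parameters $L\ge1$ and $\beta\ge2$ has internal nodes $v_1,\dots,v_L$. The children of $v_i$ are $v_{i+1}$ and a bundle $B_i$ of $\beta^{i-1}$ points. The last node $v_{L+1}$ is a bundle called the \emph{anchor}. With a one-point anchor, a chain has at most $2\beta^{L-1}$ points. We place any surplus points in anchors.

\begin{thm}\label{lbmain}
For $3\le k<n$ and $D\ge1$, distortion $D$ for $(k,z)$-clustering requires at least
\[
\max\Big\{\frac k{12},\ \frac k{36}\lfloor t(3D^z)\rfloor-k\Big\}
\]
queries.
\end{thm}

The maximum is $\Omega(k(1+t(3D^z)))$, so this completes the proof of Theorem~\ref{main}.

\begin{proof}
Let $q$ be the query budget. For the first bound, split $X$ into $k+1$ bundles and form $m=\lfloor(k+1)/2\rfloor\ge2$ sibling pairs. Attach the pairs, and the leftover bundle if there is one, to a root. One uniformly random pair has height $0$, and all other heights are $1$. Then $\OPT=0$. A solution of cost zero identifies the random pair, as it is the only pair without centers in both bundles. This happens with probability at most $(q+1)/m$. So $q\ge2m/3-1\ge m/6\ge k/12$.

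\medskip\noindent\textbf{The hard instance.}
For the second bound, assume $L=\lfloor t(3D^z)\rfloor\ge1$. Put $\beta=\lceil2LD^z\rceil$ and $m=\lfloor k/2\rfloor$. Lemma~\ref{calc} gives $\beta^L\le N$, so there are enough points for $m$ chains. Attach them to a root of height $\beta^{1/z}$. Give $v_i$ height $\beta^{(1-i)/z}$. In each chain, independently choose a uniform $\ell\in\{1,\dots,L\}$ and raise $v_\ell$ to the height $\beta^{(2-\ell)/z}$ of its parent. Call $B_\ell$ \emph{special}.

\medskip\noindent\textbf{Analysis.}
Open a center in each anchor and each special bundle. Every other bundle contributes at most $1$ to $\phi^z$, so $\OPT^z<mL$. A special bundle without a center contributes at least $\beta\ge2LD^z$. A successful algorithm must therefore hit more than $m/2$ special bundles.

A \emph{probe} tests whether one given bundle is special. Each query can be answered with one probe. We also probe the bundles of the output centers, for a total of at most $P=q+k$ probes. In expectation, they find at least $m/3$ special bundles.

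Consider a chain whose special bundle has not been found and which has received fewer than $L/2$ probes. Its next probe succeeds with conditional probability at most $2/L$. Moreover, at most $2P/L$ chains receive more than $L/2$ probes. So the expected number found is at most $4P/L$. Hence $q+k\ge mL/12\ge kL/36$.
\end{proof}

The next theorem, together with the bound $k/12$ above, gives the lower bound in Theorem~\ref{near}.

\begin{thm}
If $g=\lfloor n/(3k)\rfloor\ge8$, then distortion $1.05$ for $k$-median requires at least $\frac k2\log g-k-1$ queries.
\end{thm}

\begin{proof}
\textbf{The hard instance.}
Form $k$ groups at distance $100n$ from each other. Each contains sets $V_1,V_2$ of $g$ points each, points $c_1,\dots,c_g$, and $e\le3$ surplus points. In each group, independently choose a uniform $\ell\in\{1,\dots,g\}$. For $v_1\in V_1$ and $v_2\in V_2$, set
\[
d(c_i,v_1)=\begin{cases}2&i\le\ell,\\3&i>\ell,\end{cases}\qquad
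d(c_i,v_2)=\begin{cases}4&i<\ell,\\3&i\ge\ell.\end{cases}
\]
All other distances within a group are $4$. Since distances within a group lie in $[2,4]$, this is a metric. After itself, each $c_i$ ranks $V_1$ and then $V_2$. Each point of $V_1$ ranks $c_1,\dots,c_g$ after itself, and each point of $V_2$ ranks them in reverse. The rest of the group follows, and then the other groups. These rankings do not depend on $\ell$.

\medskip\noindent\textbf{Analysis.}
Serving a group from $c_\ell$ costs $9g-4+4e\le10g$. Serving it from any other of its points costs at least $10g-4+4e$, which is $g$ more. A successful solution thus has one center per group and chooses $c_\ell$ in at least $k/2$ groups. A fixed solution does this with probability at most $2^kg^{-k/2}$. Each query has at most two possible answers, so a deterministic algorithm with $q$ queries has at most $2^q$ outputs. Hence $2^{q+k}g^{-k/2}\ge2/3$.
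\end{proof}

Finally, we prove the lower bound in Theorem~\ref{zero}. The construction is that of~\cite{B} for $z=1$, and we only adjust its parameters.

\begin{thm}
Let $k\ge2$, $n\ge2^k$, $D\ge1$, $\beta=\lceil D^z\rceil+1$ and $L=1+\lfloor\log_\beta(n/2^{k-1})\rfloor$. Without queries, distortion $D$ requires at least $\frac23\,2^{k-2}L$ centers.
\end{thm}

\begin{proof}
Replace each leaf of a complete binary tree of depth $k-2$ by a chain. Fix a chain and an index $\ell\le L$. Give height $1$ to the nodes on the path from the root to its $v_\ell$, and height $0$ to all others. Open centers in $B_\ell$, in the subtree at $v_{\ell+1}$, and in the $k-2$ subtrees that leave the path within the binary tree. This shows $\OPT^z\le\sum_{i<\ell}\beta^{i-1}<\beta^{\ell-1}/D^z$. A solution that misses $B_\ell$ has $\phi^z\ge\beta^{\ell-1}$. The output distribution does not depend on the heights, so it must hit each of these $2^{k-2}L$ bundles with probability at least $2/3$.
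\end{proof}

\section{Conclusion and Open Problems}

For every distortion above an absolute constant, we have determined how many queries, or how many centers, $(k,z)$-clustering requires. For $k$-median, the query complexity of constant distortion drops by a factor of $\log\log(n/k)$ somewhere between $1.05$ and $D_0$. We do not know where. We also leave open whether $k$-center admits distortion exactly $2$ with $O(k)$ queries.

\appendix
\section{Analysis of the Algorithm in Section~\ref{sec:eps}}\label{app}

Write $u(V)=\sum_{x\in V}u_x$. Throughout, $\hd$ refers to the end of the algorithm.

\paragraph{Queries.}
We have $|\mathcal T|=O(\eta^{-1}\log(N/\eta))$. Each point lies in $O(\eta^{-2})$ sets $V_\tau$ with $\tau\in\mathcal T$, so
\begin{equation}\label{mass}
\sum_{\tau\in\mathcal T}u(V_\tau)=O(\eta^{-2}\Gamma).
\end{equation}
The initialization and Steps 1 and 2 use $O(k\eta^{-4}\log(N/\eta))$ queries. By~\eqref{crowd} and~\eqref{mass}, the total weight over the $2|\mathcal T|$ calls in Step 3 is at most some $M=\Theta(k\eta^{-6})$. The function $m\mapsto m\log(2+n/m)$ is increasing and concave. So these calls use
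\[
O\big(M\log(2+2|\mathcal T|n/M)\big)=O\big(k\eta^{-6}\log(N/\eta)\big)
\]
queries, as claimed in Theorem~\ref{near}.

\paragraph{Distortion.}
Let $E$ be the set of points $x$ that, as a member of some $V_\tau$, are left with an unmarked pair in Step 2. Lemma~\ref{threshold}(a) and~\eqref{mass} give $u(E)=O(\eta\Gamma)$. Put $e_x=u_x$ for $x\in E$ and $e_x=\eta u_x$ otherwise. Then $\sum_xe_x=O(\eta\Gamma)$.

\begin{lemma}\label{toA}
For all $x\in X$ and $b\in A$, we have $\hd(x,b)\le(1+O(\eta))d(x,b)+O(e_x)$.
\end{lemma}

\begin{proof}
Passing through $a(x)$ and using Step 1 gives $\hd(x,b)\le(1+O(\eta))d(x,b)+O(u_x)$. This suffices if $x\in E$ or $u_x\le\eta d(x,b)$. Otherwise, let $\tau$ be the least grid value that is at least $d(x,b)+\eta u_x$. Then $\eta u_x\le\tau\le2u_x/\eta$, so $x\in V_\tau$. Step 2 marks $(b,x)$, and so $\hd(x,b)\le\tau$.
\end{proof}

\begin{lemma}\label{replace}
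For each $o\in C^*$ with optimal cell $X_o$, there is $o'\in X$ with
\[
\sum_{x\in X_o}\hd(x,o')\le\sum_{x\in X_o}\big((1+O(\eta))d(x,o)+O(e_x)\big)+O(\eta\Gamma/k).
\]
\end{lemma}

\begin{proof}
Let $R=d(o,A)\le2\Gamma/k$. For $x\in X_o$, write $t_x=d(x,o)$ and $s_x=t_x+u_x$. The triangle inequality gives $s_x\ge R$. The claimed bound allows an error of $O(\eta s_x)$ for each $x$.

If $R\le\eta\Gamma/n$, take $o'=a(o)$ and apply Lemma~\ref{toA}. So assume $R>\eta\Gamma/n$. For $y>0$, let $\langle y\rangle$ be the least grid value that is at least $y/(1-2\eta)$. Then
\[
y+2\eta\langle y\rangle\le\langle y\rangle\le(1+4\eta)y.
\]
Let $\sigma=\langle R\rangle\in\mathcal T$ and $b=\tp_{A[\sigma]}(a(o))$. By~\eqref{net}, $d(o,b)\le\sigma\le2R$.

\medskip\noindent\emph{Case 1: $b$ is not active at $\sigma$.}
Take $o'=b$. We always have $d(x,b)\le t_x+\sigma$, which is at most $t_x+\eta s_x$ if $s_x\ge\sigma/\eta$.

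Suppose that $s_x<\sigma/\eta$. Then $d(x,b)\le2\sigma/\eta$, so $b'=\tp_{A[\sigma]}(x)$ satisfies $\td(b,b')\le32\sigma/\eta\le\sigma/\eta^2$. Since $b$ is not crowded, $b'=b$. Hence $d(x,b)\le u_x+2\eta\sigma$. If $u_x\le R/4$, this is at most $3R/4\le t_x$.

The remaining points have $\sigma/8<u_x<\sigma/\eta$. They lie in $V_\sigma$ and have top choice $b$ in $A[\sigma]$, so their $u$-weight is less than $\delta$. Each has $d(x,b)\le t_x+8u_x$. Altogether,
\[
\sum_{x\in X_o}d(x,b)\le\sum_{x\in X_o}(t_x+\eta s_x)+8\delta,
\]
and Lemma~\ref{toA} finishes this case.

\medskip\noindent\emph{Case 2: $b$ is active at $\sigma$.}
Take $o'=o$. Step 3 gives $\hd(o,b)\le\sigma$. By Lemma~\ref{toA},
\begin{equation}\label{fallback}
\hd(x,o)\le(1+O(\eta))t_x+O(e_x)+O(R).
\end{equation}
This suffices if $s_x\ge R/\eta$. We split the points with $R\le s_x<R/\eta$ into two classes.

First suppose that $u_x\ge\eta s_x$. Let $\tau=\langle t_x+\eta s_x\rangle$. Then $\eta s_x\le\tau\le2s_x$, so $x\in V_\tau$. If Step 3 marks $(o,x)$ at $\tau$, then $\hd(x,o)\le\tau=t_x+O(\eta s_x)$. All these thresholds lie in $[\eta R,2R/\eta]$, which contains $O(\eta^{-2})$ grid values. So the points of this class left unmarked have total $u$-weight $O(\eta^{-2}\delta)$. For them we use~\eqref{fallback} with $R\le s_x\le u_x/\eta$. Their $O(R)$ terms sum to $O(\eta^{-3}\delta)=O(\eta\Gamma/k)$.

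Now suppose that $u_x<\eta s_x$. Let $\tau=\langle s_x\rangle$. Then $\sigma\le\tau\le2R/\eta$, so $\tau\in\mathcal T$. The point $b'=\tp_{A[\tau]}(a(x))$ satisfies
\[
\hd(x,b')\le u_x+2\eta\tau\qquad\text{and}\qquad d(o,b')\le s_x+2\eta\tau\le\tau.
\]
If $b'$ is active at $\tau$, Step 3 gives $\hd(o,b')\le\tau$. Otherwise $b'$ is not crowded. The point $\tp_{A[\tau]}(b)$ is within $\tau+\sigma+2\eta\tau\le3\tau$ of $b'$, so it equals $b'$. Then $\hd(o,b')\le\sigma+2\eta\tau$. In either case,
\[
\hd(x,o)\le u_x+(1+4\eta)\tau=t_x+O(\eta s_x).\qedhere
\]
\end{proof}

Sum Lemma~\ref{replace} over $o\in C^*$. The centers $o'$ have $\hd$-cost at most $(1+O(\eta))\OPT+O(\eta\Gamma)$, which is at most $(1+\eps)\OPT$ by the choice of $\eta$. The output has no larger $\hd$-cost, and $d\le\hd$. This proves the upper bound in Theorem~\ref{near}.

\end{document}
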